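\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\fm{\mathfrak m}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\e{\mathbf{e}}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{\bf The Piatetski-Shapiro inequality\\ in four primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sums of non-integer powers of primes. For
$1<c<(1+\sqrt{33})/4=1.6861\cdots$ we show that every large real
number $N$ lies within $N^{-\eps}$ of a sum $p_1^c+p_2^c+p_3^c+p_4^c$;
the range in the literature is $1<c<\tfrac{39}{29}=1.3448\cdots$.
In the new range, every large integer also has the form
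$\fl{p_1^c}+\fl{p_2^c}+\fl{p_3^c}+\fl{p_4^c}$. For $c>1$, we prove
that the integers $\fl{p_1^c}+\fl{p_2^c}$ have positive lower density
if and only if $c<2$.
\end{abstract}

\section{Introduction}

We write $\fl t$ for the greatest integer not exceeding $t$, and we
reserve the letter $p$ for primes.

The \emph{Piatetski-Shapiro inequality} in $s$ primes is
$$
|p_1^c+\cdots+p_s^c-N|<\delta\qquad(c>1,~c\notin\N).
$$
Piatetski-Shapiro~\cite{PS} showed in 1952 that, for fixed $\delta>0$,
it is soluble for all large $N$ once $s$ is large in terms of $c$, and
that five primes suffice when $c<\tfrac32$. Tolev~\cite{Tol} showed
that three suffice when $c<\tfrac{15}{14}$.

Our subject is the case $s=4$. Zhai and Cao~\cite{ZhaiCao} treated it
for $c<\tfrac{81}{68}$. Later improvements include $\tfrac{97}{81}$
by Mu~\cite{Mu}, $\tfrac{1193}{889}$ by Zhang and Li~\cite{ZhangLi},
and $\tfrac{39}{29}=1.3448\cdots$ by Baker~\cite{Baker};
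see~\cite{ZLLZ} for a recent account. Put
$$
c_0=\frac{1+\sqrt{33}}{4}=1.6861\cdots .
$$

In all that follows, $\eps$ is any positive number that is small
enough in terms of $c$.

\begin{theorem}
\label{thm:1}
Fix $c\in(1,c_0)$. For every sufficiently large real number $N$ there
are primes $p_1,\ldots,p_4$ such that
$$
|p_1^c+p_2^c+p_3^c+p_4^c-N|<N^{-\eps}.
$$
\end{theorem}

The corresponding equation in integer parts is studied
in~\cite{Baker} for three and for five primes. With four primes we
can solve it throughout the range of Theorem~\ref{thm:1}.

\begin{theorem}
\label{thm:2}
Fix $c\in(1,c_0)$. Every sufficiently large integer $N$ has a
representation
$$
N=\fl{p_1^c}+\fl{p_2^c}+\fl{p_3^c}+\fl{p_4^c}.
$$
\end{theorem}

\noindent
Both theorems are proved in \S\ref{sec:four}, using the estimates of
\S\S\ref{sec:spacing}--\ref{sec:short}.

Square-root cancellation in the circle method would give the range
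$c<2$ for four variables. We do not reach this limit, and our argument
leaves the interval $[c_0,2)$ open. For the density of sums of two
terms, however, we obtain the complete answer. In the range
$c<\tfrac{39}{29}$ the next result is a consequence of the theorem
in~\cite{Baker} on the binary inequality.

\begin{theorem}
\label{thm:3}
Let $c>1$. The set of integers $\fl{p_1^c}+\fl{p_2^c}$ has positive
lower density if and only if $c<2$.
\end{theorem}

\noindent
The proof occupies \S\ref{sec:two}.

Our starting point is the fourth moment estimate of Robert and
Sargos~\cite{RoSa}, which only just fails to control the minor arcs.
We improve on it for exponential sums over integers without small
prime factors. If a bilinear sum is large on a set $\cA$, then its
inner sum is large on many dilates of $\cA$; when $\cA$ is sparse
these dilates overlap little, and the inner sum would have too many
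large values (\S\ref{sec:rough}). By taking one of the four variables
shorter than the others, we ensure that only very sparse sets $\cA$
matter (\S\ref{sec:short}). This lets us sift far enough that more
than half of the surviving integers are prime, and then a difference
of two squares produces solutions in primes.

Several ingredients have well-known antecedents. A shorter variable is
the basis of the method of diminishing ranges (see
Davenport~\cite{Dav}). Extracting a small factor and applying a mean
value theorem to the cofactor is central to Vaughan~\cite{Vau}, and
high moments of a short polynomial over primes play a related role in
Matom\"aki and Radziwi\l\l~\cite{MR}. Our sieve identity, and the
comparison of a narrow window with a wide one, are standard devices
from Harman~\cite{Har}. Sieve weights of sufficient relative density
are used for an additive problem with primes by Matom\"aki, Maynard
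and Shao~\cite{MMS}.

\section{Notation and preliminaries}
\label{sec:notation}

We put $\e(t)=e^{2\pi it}$ and $\{t\}=t-\fl t$, and $m\sim M$ stands
for $M<m\le 2M$. The Fourier transform is
$\widehat w(y)=\int w(x)\,\e(-xy)\,dx$. A set of real numbers is
\emph{well spaced} if distinct members differ by at least $1$.

Unless stated otherwise, $c\in(1,2)$ is fixed and $X$ is large.
Implied constants may depend on $c$ and $\eps$, except that those in
an exponent $O(\eps)$ depend on $c$ alone. The letter $\eta$ denotes a
positive number, not always the same, which depends on $c$ but
\emph{not} on $\eps$. Thus a factor $X^{O(\eps)}$ can be absorbed in a
saving $X^{-\eta}$.

We need the standard inequality
\begin{equation}
\label{eq:fejer}
\int_{-T}^{T}\biggl|\sum_i a_i\,\e(\lambda_it)\biggr|^2dt
\ll T\cdot\#\big\{(i,j):|\lambda_i-\lambda_j|\le 1/T\big\},
\end{equation}
which holds for real $\lambda_i$ and $|a_i|\le1$, and is obtained by
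inserting a Fej\'er kernel.

\begin{lemma}
\label{lem:RS}
Fix a real number $\beta\ne0,1$. For $M\ge1$ and $\delta>0$, the
number of solutions of
$$
|m_1^\beta+m_2^\beta-m_3^\beta-m_4^\beta|\le\delta M^\beta
\qquad(m_i\sim M)
$$
is $O(M^{2+\eps}+\delta M^{4+\eps})$.
\end{lemma}

\begin{proof}
This is~\cite[Theorem~2]{RoSa}.
\end{proof}

\begin{lemma}
\label{lem:mean}
Fix $\beta>1$. Let $M,T\ge1$ and $|a_m|\le1$, and put
$$
A(t)=\frac1M\sum_{M/2<m\le8M}a_m\,\e\bigl(t(m/M)^\beta\bigr),\qquad
A^*(r)=\max_{r\le t\le r+1}|A(t)|.
$$
Then, with $r$ running over integers,
$$
\sum_{|r|\le T}A^*(r)^2\ll1+\frac TM,\qquad
\sum_{|r|\le T}A^*(r)^4\ll M^\eps\Bigl(1+\frac T{M^2}\Bigr).
$$
\end{lemma}

\begin{proof}
Split the range of $m$ into dyadic pieces. The same bounds for the
integrals of $|A|^2$ and $|A|^4$ over $[-2T,2T]$ follow
from~\eqref{eq:fejer} and Lemma~\ref{lem:RS}. They also hold for $A'$,
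which has the same shape with bounded coefficients. Now use H\"older's
inequality and
$$
A^*(r)^k\le\int_r^{r+1}\bigl(|A|^k+k|A|^{k-1}|A'|\bigr)\,dt
\qquad(k=2,4).
$$
\end{proof}

\begin{lemma}
\label{lem:FI}
Fix a real number $s\ne0$. For $U,V\ge\tfrac12$ and $\delta>0$, the
number of solutions of
$$
|j_1^sv_1-j_2^sv_2|\le\delta U^sV
$$
in natural numbers $j_1,j_2\asymp U$ and $v_1,v_2\asymp V$ is
$O(UV\log(8UV)+\delta U^2V^2)$.
\end{lemma}

\begin{proof}
When both pairs $(j_i,v_i)$ lie in the same dyadic box, this is Fouvry
and Iwaniec~\cite[Lemma~1]{FI}. For two different boxes, sort the
values $j^sv$ into intervals of length $\delta U^sV$ and apply
Cauchy's inequality.
\end{proof}

\begin{lemma}
\label{lem:B}
Let $L\ge1$ and $T>0$. Suppose that $\phi$ has four continuous
derivatives on $[L,2L]$, with $0<\phi''\asymp TL^{-2}$,
$\phi'''\ll TL^{-3}$ and $\phi^{(4)}\ll TL^{-4}$. Define $x_\nu$ by
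$\phi'(x_\nu)=\nu$. Then
$$
\sum_{\ell\sim L}\e(\phi(\ell))
=\sum_{\phi'(L)\le\nu\le\phi'(2L)}
\frac{\e(\phi(x_\nu)-\nu x_\nu+\frac18)}{\phi''(x_\nu)^{1/2}}
+O\Bigl(\log\Bigl(2+\frac TL\Bigr)+\frac L{T^{1/2}}\Bigr).
$$
\end{lemma}

\begin{proof}
This is the $B$-process; see Graham and Kolesnik~\cite[Lemma~3.6]{GK}.
\end{proof}

For fixed $\kappa\in(0,1)$, let $\rho$ be the indicator function of
the integers having no prime factor $\le z=X^\kappa$. Let $\varpi$ be
the indicator function of the primes, and put $\chi=\rho-\varpi$. On
$(X,2X]$ the function $\chi$ takes only the values $0$ and $1$. An
upper bound sieve (see~\cite[\S3.2]{MV}) gives
\begin{equation}
\label{eq:sieve}
\sum_{n\in\cI}\rho(n)\ll\frac{X^{24/25}}{\log X}
\end{equation}
for any interval $\cI$ of length $O(X^{24/25})$.

\begin{lemma}
\label{lem:rough}
Let $\kappa=\tfrac{25}{89}$. There is a constant $d_\chi\in(0,1)$ such
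that, with $d_\varpi=1$, we have
$$
\sum_{n\in\cI}f(n)=(d_f+o(1))\frac{|\cI|}{\log X}\qquad(f=\varpi,\chi)
$$
uniformly for intervals $\cI\subset(X,2X]$ of length
$|\cI|\asymp X^{19/20}$.
\end{lemma}

\begin{proof}
The integers in question have at most three prime factors, and
$O(|\cI|/z+X^{1/2})$ of them are not squarefree. For $r\le3$ we count
the ordered $r$-tuples of primes exceeding $z$ with product in $\cI$,
summing first over the last prime. That prime runs over an interval
$(x,x+y]$ with $x\gg X^{1/4}$ and $y\gg x^{4/5}$, where the prime
number theorem holds by Ingham~\cite{Ing}. The cases in which this
interval contains $z$ contribute $O(|\cI|/\log^2X)$. By Mertens'
theorem, the number of tuples is $(a_r+o(1))|\cI|/\log X$, where
$a_1=1$ and
$$
a_r=\int\frac{dv_1\cdots dv_{r-1}}{v_1\cdots v_r},
$$
the integral being over $v_i\ge\kappa$ with $v_1+\cdots+v_r=1$. This
proves the formula with a constant $d_\chi>0$ independent of $\cI$.

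Summing over intervals and comparing with Buchstab's asymptotic
formula (see~\cite[\S7.2]{MV}), we find that $1+d_\chi=u\,\omega(u)$,
where $u=1/\kappa=3.56$ and $\omega$ is Buchstab's function. That is,
$$
d_\chi=\log2.56+\int_2^{2.56}\frac{\log(v-1)}v\,dv.
$$
The integrand is concave, so the midpoint rule gives
$$
d_\chi\le\log2.56+0.28\Bigl(\frac{\log1.14}{2.14}
+\frac{\log1.42}{2.42}\Bigr)<0.9401+0.0578<1.
$$
\end{proof}

\section{Two spacing problems}
\label{sec:spacing}

The first lemma shows that the dilates of a sparse set have little
overlap. It is considerably stronger when the multipliers are prime.

\begin{lemma}
\label{lem:dilate}
Let $T,K\ge1$. Let $\cA\subset[T,2T]$ be a well spaced set of $R\ge1$
points, and let $\cK$ be a set of integers $k\sim K$. Write
$\gamma RK^2$ for the number of solutions of
$$
\bigl|t(k/K)^c-t'(k'/K)^c\bigr|\le1\qquad(t,t'\in\cA,~k,k'\in\cK).
$$
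\begin{itemize}
\item[$(i)$] If $j\in\N$ is fixed and $K^j\ge T$, then
$\gamma\ll K^\eps(R/T)^{1/j}$.
\item[$(ii)$] If $\cK$ consists of primes, then
$\gamma\ll K^{-1}+(R/T)^{1/3}+R^{1/3}K^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi(x)=\max\{0,1-T|x|/2\}$, so that $\widehat\Phi\ge0$. For
$j\ge0$ put
\begin{align*}
E_j&=\sum_{t,t'\in\cA}~\sum_{k_1,\ldots,k_j,k_1',\ldots,k_j'\in\cK}
\Phi\Bigl(\log\frac t{t'}+c\log\frac{k_1\cdots k_j}{k_1'\cdots k_j'}\Bigr)\\
&=\int_\R\biggl|\sum_{k\in\cK}\e(cy\log k)\biggr|^{2j}\,
\biggl|\sum_{t\in\cA}\e(y\log t)\biggr|^2\,\widehat\Phi(y)\,dy.
\end{align*}
Then $\gamma RK^2\le2E_1$ and $E_0\ll R$. By H\"older's inequality,
\begin{equation}
\label{eq:holder}
E_i\le E_0^{1-i/j}E_j^{i/j}\qquad(1\le i\le j).
\end{equation}

For $(i)$, fix $t,t',k_1',\ldots,k_j'$. The integer $k_1\cdots k_j$ is
then confined to an interval of length $O(K^j/T)$. The divisor bound
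gives $E_j\ll R^2K^{2j+\eps}/T$, and~\eqref{eq:holder} yields the
result.

For $(ii)$ we take $j=3$. The terms in which some $k_a$ equals some
$k_b'$ contribute $O(KE_2)$. In every other term the fraction
$k_1k_2k_3/(k_1'k_2'k_3')$ is in lowest terms, and each such fraction
occurs at most $36$ times. The logarithms of distinct fractions differ
by $\gg K^{-6}$, so only $O(1+K^6/T)$ of them contribute for given
$t,t'$. Using~\eqref{eq:holder} for $E_2$, we obtain
$$
E_3\ll KR^{1/3}E_3^{2/3}+R^2(1+K^6/T).
$$
Hence $E_3\ll K^3R+R^2(1+K^6/T)$, and so
$$
E_1\ll R^{2/3}E_3^{1/3}\ll RK+R^{4/3}+R^{4/3}K^2T^{-1/3}.
$$
\end{proof}

The spacing of the differences $(m+j)^c-m^c$ is studied in~\cite{FI}.
The case that we need has a short proof.

\begin{lemma}
\label{lem:diff}
For $1\le J\le X^{1/2}$, the number of solutions of
$$
\bigl|(m+j)^c-m^c-(m'+j')^c+(m')^c\bigr|\le1
\qquad(m,m'\sim X,~1\le j,j'\le J)
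$$
is $O(JX^{3-c})$.
\end{lemma}

\begin{proof}
It is enough to show that there are $O(UX^{3-c})$ solutions with
$j\sim U$, where $\tfrac12\le U\le J$. For these we have $j'\asymp U$.

Put $s=1/(c-1)$. We can write $(m+j)^c-m^c=cj\,\xi(m,j)^{c-1}$, where
$$
\xi(m,j)=m\,\varphi(j/m),\qquad
\varphi(x)=\Bigl(\frac{(1+x)^c-1}{cx}\Bigr)^{s}.
$$
The function $\varphi$ is analytic at $0$ with $\varphi(0)=1$, so
$\varphi(x)-x\varphi'(x)=1+O(x^2)$. Therefore
\begin{equation}
\label{eq:xi}
\frac{\partial\xi}{\partial m}=1+O(U^2X^{-2}).
\end{equation}
Every solution satisfies
$$
\xi(m,j)-\lambda\,\xi(m',j')\ll\beta,\qquad\text{where}\quad
\lambda=(j'/j)^s\asymp1,\quad\beta=X^{2-c}/U.
$$
If $\beta\ge1$, then $j,j',m'$ leave $O(\beta)$ choices for $m$, and
there are $O(U^2X\beta)=O(UX^{3-c})$ solutions.

Suppose that $\beta<1$, and put $Z=\min\{X,\beta X^2U^{-2}\}\ge1$.
Cover the range of $m'$ by $O(X/Z)$ intervals of length $Z$. Take two
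solutions with the same $j,j'$ and with $m'$ in the same interval. Let
$v$ and $v'$ be the differences of their values of $m$ and of $m'$,
respectively. By~\eqref{eq:xi} and the choice of $Z$,
$$
|v'|\le Z,\qquad v-\lambda v'\ll\beta.
$$
There are $O(U^2)$ such quadruples $(j,j',v,v')$ with $v'$ bounded. If
$|v'|\sim V$ with $V$ large, then $v$ has the sign of $v'$ and
$|v|\asymp V$. In that case Lemma~\ref{lem:FI}, with
$\delta\asymp\beta/V$, bounds the number of quadruples by
$O(UV\log X+\beta U^2V)$. Summing over dyadic $V\le Z$, we see that
the number of solutions is
$$
\ll\frac XZ\bigl(U^2+UZ\log X+\beta U^2Z\bigr)
\ll U^2+U^5X^{c-3}+UX\log X+UX^{3-c}.
$$
As $U\le X^{1/2}$ and $c<2$, the last term dominates.
\end{proof}

\section{Large values of sums over sifted integers}
\label{sec:rough}

For any function $f$ with $|f|\le1$, define
$$
F_f(t)=\frac1X\sum_{n\sim X}f(n)\,\e\bigl(t(n/X)^c\bigr).
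$$
Our minor arcs are
$$
\fm=\big\{t:X^{1/100}\le|t|\le T_0\big\},\qquad T_0=X^{c+2\eps}.
$$
Lemma~\ref{lem:mean} gives
\begin{equation}
\label{eq:four}
\int_\fm|F_f|^4\,dt\ll X^\eps.
\end{equation}
For $f=\rho$ we can save a power of $X$.

\begin{proposition}
\label{prop:large}
$(a)$ If $\kappa=(2-c)/6$, then $\int_\fm|F_\rho|^4\,dt\ll X^{-\eta}$.

\noindent
$(b)$ Let $\kappa\ge(2-c)/6$ and $b>0$ depend only on $c$, and suppose
that
\begin{equation}
\label{eq:cond}
c+\kappa<2,\qquad 2c+6\kappa+b<6,\qquad 3c+b<6.
\end{equation}
Then the integral of $|F_\rho|^4$ over those $t\in\fm$ with
$|F_\rho(t)|>X^{-b/4}$ is $O(X^{-\eta})$.
\end{proposition}

We begin with estimates for Type~I and Type~II sums. In both lemmas,
$1\le T\le X^2$ and $\cA\subset[T,2T]$ is a well spaced set of $R\ge1$
points.

\begin{lemma}
\label{lem:I}
If $T^{1/2}\le L\le X$, then
$$
\sum_{t\in\cA}\biggl|\frac1L\sum_{\ell\sim L}\e\bigl(t(\ell/L)^c\bigr)\biggr|^4
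\ll X^{O(\eps)}\Bigl(\frac T{L^2}+\frac1T\Bigr).
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:B} with $\phi(x)=t(x/L)^c$. Since $R\ll T$, the
error term makes an acceptable contribution. Put $M=T/L$ and
$\beta=c/(c-1)$. The variable $\nu$ runs over a subinterval of
$(M,8M]$, the weight $\phi''(x_\nu)^{-1/2}$ is monotonic in $\nu$ and
is $O(LT^{-1/2})$, and
$$
\phi(x_\nu)-\nu x_\nu=s(t)\,(\nu/M)^\beta,\qquad
s(t)=-(c-1)c^{-\beta}T^\beta t^{1-\beta}.
$$
If $M<1$, the sum over $\nu$ is absorbed by the error term. Otherwise
we remove the weight by partial summation and complete the sum. After
division by $L$, the sum over $\nu$ is then
$$
\ll\frac M{T^{1/2}}\int_{-1/2}^{1/2}\min\{M,|x|^{-1}\}\,
\biggl|\frac1M\sum_{M<\nu\le8M}\e\bigl(\nu x+s(t)(\nu/M)^\beta\bigr)\biggr|\,dx.
$$
On $[T,2T]$ we have $s(t)\ll T$ and $s'(t)\asymp1$, so each unit
interval contains $O(1)$ of the points $s(t)$ with $t\in\cA$. By
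Minkowski's inequality and Lemma~\ref{lem:mean}, the sum of fourth
powers is
$$
\ll X^{O(\eps)}\frac{M^4}{T^2}\Bigl(1+\frac T{M^2}\Bigr)
=X^{O(\eps)}\Bigl(\frac{T^2}{L^4}+\frac T{L^2}\Bigr).
$$
This suffices because $T\le L^2$.
\end{proof}

\begin{lemma}
\label{lem:II}
Let $KL=X$ with $K,L\ge1$, and let $\cK$ and $\gamma$ be as in
Lemma~\ref{lem:dilate}. If $|a_k|\le1$ and $|b_\ell|\le1$, then the sum
$$
S(t)=\frac1X\sum_{k\in\cK}~\sum_{L/2<\ell\le2L}a_kb_\ell\,
\e\bigl(t(k\ell/X)^c\bigr)
$$
satisfies
$$
\sum_{t\in\cA}|S(t)|^2\ll X^\eps R^{1/2}
\bigl(\gamma+\gamma TK^2X^{-2}\bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
Put $B(y)=L^{-1}\sum_\ell b_\ell\,\e(y(\ell/L)^c)$. By Cauchy's
inequality,
$$
|S(t)|^2\ll K^{-1}\sum_{k\in\cK}\bigl|B\bigl(t(k/K)^c\bigr)\bigr|^2.
$$
Let $n_r$ be the number of pairs $(t,k)$ with $t(k/K)^c\in[r,r+1)$.
Then $n_r=0$ unless $0\le r\le8T$, and $\sum_rn_r^2\le\gamma RK^2$.
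Hence
$$
\sum_{t\in\cA}|S(t)|^2\ll K^{-1}\sum_rn_rB^*(r)^2
\le(\gamma R)^{1/2}\Bigl(\,\sum_{0\le r\le8T}B^*(r)^4\Bigr)^{1/2},
$$
and Lemma~\ref{lem:mean} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
By symmetry we may take $t>0$. The points with $|F_\rho(t)|\le1/X$ are
negligible. We divide the remaining values of $t$ and of $|F_\rho(t)|$
into dyadic ranges, and choose a maximal well spaced subset of each of
the resulting $O(\log^2X)$ sets. It then suffices to prove that
\begin{equation}
\label{eq:goal}
RV^4\ll X^{-\eta}
\end{equation}
whenever $X^{1/100}\le T\le T_0$ and $|F_\rho|\ge V$ on a well spaced
set $\cA\subset[T,2T]$ of $R\ge1$ points. In case $(b)$ we may also
assume that $V\ge X^{-b/4}$, and then Lemma~\ref{lem:mean} gives
\begin{equation}
\label{eq:Rb}
R\ll X^{b+\eps}.
\end{equation}

Let $\sigma=\min\{\tfrac1{200},\tfrac{2-c}2\}$. If $R>TX^{-\sigma}$,
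the mean square bound in Lemma~\ref{lem:mean} shows that
$$
RV^4=\frac{(RV^2)^2}R\ll X^\sigma\Bigl(\frac1T+\frac T{X^2}\Bigr)
\ll X^{-\eta}.
$$
We may therefore suppose that $R\le TX^{-\sigma}$. Under this
assumption we prove
\begin{equation}
\label{eq:goal2}
\sum_{t\in\cA}|F_\rho(t)|^2\ll R^{1/2}X^{-\eta},
\end{equation}
which implies~\eqref{eq:goal}.

Put $D=X^{(2-c)/6}$, and let $p(m)$ be the least prime factor of $m$.
We have $\rho(n)=\sum\mu(d)$, summed over the divisors $d$ of $n$
composed of primes $\le z$. If such a $d$ is squarefree and exceeds
$D$, list its prime factors in decreasing order and let $k$ be the
shortest initial product that exceeds $D$. Let $\cK_0$ be the set of
all integers $k$ that can arise in this way. A member of $\cK_0$ is
either a prime in $(D,z]$ or lies in $(D,D^2]$. The quotient $d/k$ is
an arbitrary squarefree divisor of $n/k$ composed of primes less than
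$p(k)$. Summing over this quotient, we get for $n\sim X$ the identity
\begin{equation}
\label{eq:identity}
\rho(n)=\sum_{\substack{d\mid n\\ d\le D}}\mu(d)
+\sum_{\substack{k\ell=n,~k\in\cK_0\\ p(\ell)\ge p(k)}}\mu(k).
\end{equation}

Let $F_1$ be the contribution of the first sum to $F_\rho$. By
Minkowski's inequality and Lemma~\ref{lem:I} with $L=X/d$,
$$
\sum_{t\in\cA}|F_1(t)|^4\ll X^{O(\eps)}
\Bigl(\frac{TD^2}{X^2}+\frac1T\Bigr)\ll X^{-\eta}.
$$
Cauchy's inequality now gives~\eqref{eq:goal2} with $F_1$ in place of
$F_\rho$.

We split the second sum in~\eqref{eq:identity} into $O(\log X)$ ranges
$k\sim K$ with $K\ge D$. The variables are linked by the conditions
$$
\fl{X/k}+1\le\ell,\qquad\ell\le\fl{2X/k},\qquad p(k)\le p(\ell).
$$
Each has the form $u\le v$ with integers $u,v\in[0,2X]$, and so is
detected by
$$
\int_0^1\e((v-u)x)\sum_{0\le h\le2X}\e(-hx)\,dx.
$$
The sum over $h$ has $L^1$ norm $O(\log X)$. Thus, at the cost of a
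power of $\log X$, we are left with sums of the type in
Lemma~\ref{lem:II}, and it remains to check that
\begin{equation}
\label{eq:gamma}
\gamma+\gamma TK^2X^{-2}\ll X^{-\eta}.
\end{equation}

Take $j=\lceil12/(2-c)\rceil$, so that $K^j\ge X^2\ge T$.
Lemma~\ref{lem:dilate}$\,(i)$ gives $\gamma\ll X^{\eps-\sigma/j}$. If
$K\le D^2$, then $TK^2\le X^2$ and~\eqref{eq:gamma} follows. This
settles case $(a)$, where $z=D$.

In case $(b)$ we must also consider $D^2<K\le z$. Here every $k$ is
prime. By Lemma~\ref{lem:dilate}$\,(ii)$ and~\eqref{eq:Rb},
\begin{align*}
\gamma TK^2X^{-2}&\ll\bigl(TK+T^{2/3}K^2R^{1/3}+TR^{1/3}\bigr)X^{-2}\\
&\ll\bigl(X^{c+\kappa}+X^{(2c+6\kappa+b)/3}+X^{(3c+b)/3}\bigr)X^{-2+O(\eps)}.
\end{align*}
By~\eqref{eq:cond} this is $O(X^{-\eta})$, as required.
\end{proof}

\section{Minor arcs with one short variable}
\label{sec:short}

In this section and the next we fix $c\in(1,c_0)$ and
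$\kappa=\tfrac{25}{89}$. For a small number $\theta=\theta(c)>0$ we put
$$
Y=X^{c-1+\theta},\qquad J=Y^cX^{1-c}=X^{(c-1)^2+c\theta},\qquad
b=2(c-1)^2+4\theta.
$$
When $\theta=0$, the conditions~\eqref{eq:cond} read
$$
\kappa<2-c,\qquad 3\kappa<2+c-c^2,\qquad 2c^2-c-4<0.
$$
The first is clear, and the third holds because $c_0$ is the positive
root of $2c^2-c-4$. The second follows from
$$
2+c-c^2>2+c_0-c_0^2=c_0/2>0.843>\tfrac{75}{89}.
$$
Also $(c_0-1)^2<\tfrac12$. We can therefore fix $\theta>0$ so
that~\eqref{eq:cond} holds, $J\le X^{1/2}$ and $Y\le X^{3/4}$.

For any function $g$ with $|g|\le1$, let
$$
G(t)=\frac1Y\sum_{m\sim Y}g(m)\,\e\bigl(t(m/X)^c\bigr).
$$

\begin{proposition}
\label{prop:minor}
Uniformly for $|f|\le1$ and $|g|\le1$ we have
$$
\int_\fm|F_\rho|\,|F_f|^2\,|G|\,dt\ll X^{-\eta}.
$$
\end{proposition}

\begin{proof}
Let $\Delta=(X/Y)^c=X/J$, and consider those intervals
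$\cI_r=[r\Delta,(r+1)\Delta]$ that meet $\fm$. For these we have
$r\ll Y^cX^{2\eps}$. Put
$$
M_r=\int_{\cI_r}|F_f|^2\,dt,\qquad G_r=\max_{t\in\cI_r}|G(t)|.
$$
Applying Lemma~\ref{lem:mean} to the function $y\mapsto G(\Delta y)$,
we get
\begin{equation}
\label{eq:G}
\sum_rG_r^2\ll X^{O(\eps)}Y^{c-1},\qquad\sum_rG_r^4\ll X^{O(\eps)}.
\end{equation}

Fix an even integrable function $v\ge0$ such that $v\ge1$ on $[-1,1]$
and $\widehat v$ is supported in $[-1,1]$. For $s\in\cI_r$ we have
$$
M_r\le\int_\R|F_f(t)|^2\,v\Bigl(\frac{t-s}\Delta\Bigr)dt
=\frac\Delta{X^2}\sum_{n,n'\sim X}f(n)\overline{f(n')}\,
\widehat v(\Delta\lambda_{n,n'})\,\e(s\lambda_{n,n'}),
$$
where $\lambda_{n,n'}=(n^c-(n')^c)/X^c$. The terms with $n=n'$
contribute at most $C/J$ for an absolute constant $C$. Let $E(s)$ be
the contribution of the terms with $n>n'$; those with $n<n'$ give its
complex conjugate. Since $|\lambda_{n,n'}|\ge|n-n'|/X$, only terms with
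$n-n'\le J$ occur in $E(s)$. By~\eqref{eq:fejer} and
Lemma~\ref{lem:diff},
$$
\int_{-2T_0}^{2T_0}|E(s)|^2\,ds\ll\frac{\Delta^2}{X^4}\,T_0\,JX^{3-c}
=\Delta X^{2\eps}.
$$
Call $r$ \emph{heavy} if $M_r>2C/J$, and \emph{light} otherwise. For
heavy $r$ we have $|E(s)|\ge M_r/4$ throughout $\cI_r$. Consequently,
\begin{equation}
\label{eq:heavy}
\sum_{r\text{ heavy}}M_r^2\ll X^{2\eps}.
\end{equation}
We now divide $\fm$ into three parts.

\underline{\sc Part 1}: the points in light intervals. By Cauchy's
inequality, \eqref{eq:four} and~\eqref{eq:G}, these contribute
$$
\ll\Bigl(\int_\fm|F_\rho F_f|^2\,dt\Bigr)^{1/2}
\Bigl(\frac1J\sum_rG_r^2\Bigr)^{1/2}
\ll X^{O(\eps)}\Bigl(\frac{Y^{c-1}}J\Bigr)^{1/2}=X^{-\theta/2+O(\eps)}.
$$

\underline{\sc Part 2}: the points in heavy intervals at which
$|F_\rho|\le X^{-b/4}$. By~\eqref{eq:G} and~\eqref{eq:heavy}, these
contribute at most
$$
X^{-b/4}\sum_{r\text{ heavy}}M_rG_r
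\ll X^{-b/4+O(\eps)}Y^{(c-1)/2}\ll X^{-\theta/2+O(\eps)}.
$$

\underline{\sc Part 3}: the set $\fm'$ of points in heavy intervals at
which $|F_\rho|>X^{-b/4}$. By H\"older's inequality, its contribution
is at most
$$
\Bigl(\int_{\fm'}|F_\rho|^4\,dt\Bigr)^{1/4}
\Bigl(\int_\fm|F_f|^4\,dt\Bigr)^{1/4}
\Bigl(\,\sum_{r\text{ heavy}}M_rG_r^2\Bigr)^{1/2}.
$$
The first factor is $O(X^{-\eta})$ by
Proposition~\ref{prop:large}$\,(b)$. The other two are $X^{O(\eps)}$ at
most, by~\eqref{eq:four}, \eqref{eq:G} and~\eqref{eq:heavy}.
\end{proof}

\section{Sums of four powers of primes}
\label{sec:four}

Fix a smooth even function $w\ge0$ that is supported in $(-1,1)$, is
positive on $[-\tfrac12,\tfrac12]$, and has integral $1$. We compare a
narrow window with one of width
$$
W=X^{c-1/25}.
$$
The following lemma holds for every $c\in(1,2)$.

\begin{lemma}
\label{lem:compare}
Let $X^{-\eps}\le\delta\le4$, and let $\Psi$ be continuous with
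$\Psi(t)\ll1$. Then
$$
\int_\R\Psi(t)\bigl(\widehat w(\delta tX^{-c})-\widehat w(WtX^{-c})\bigr)\,dt
\ll X^{-1/50}+\int_\fm|\Psi|\,dt.
$$
\end{lemma}

\begin{proof}
The difference in parentheses is bounded. It is also
$O(|t|X^{-1/25})$, so the range $|t|<X^{1/100}$ contributes
$O(X^{-1/50})$. For $|t|>T_0$ the difference is
$O_A((|t|X^{-c-\eps})^{-A})$ for every $A$, and this range contributes
$O(X^{-1})$.
\end{proof}

Given a large real number $N_1$, define $X$ by $N_1=2(2X)^c$, and put
$\delta=X^{-\eps}$. For $h>0$ and functions bounded by $1$, let
\begin{multline*}
\Gamma_h(f_1,f_2,f_3,g)=\frac1h\sum_{n_1,n_2,n_3\sim X}~\sum_{m\sim Y}
f_1(n_1)f_2(n_2)f_3(n_3)g(m)\\
\times w\Bigl(\frac{n_1^c+n_2^c+n_3^c+m^c-N_1}h\Bigr).
\end{multline*}
By Fourier inversion this equals
$$
X^{3-c}Y\int_\R F_{f_1}F_{f_2}F_{f_3}G\;
\widehat w(htX^{-c})\,\e(-tN_1X^{-c})\,dt.
$$
Since $|F_{f_2}F_{f_3}|\le|F_{f_2}|^2+|F_{f_3}|^2$,
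Lemma~\ref{lem:compare} and Proposition~\ref{prop:minor} show that
\begin{equation}
\label{eq:transfer}
\Gamma_\delta(\rho,f_2,f_3,g)=\Gamma_W(\rho,f_2,f_3,g)+O(X^{3-c-\eta}Y).
\end{equation}
Below, $\|f\|$ and $\|g\|$ denote the sums of $f$ over $n\sim X$ and of
$g$ over $m\sim Y$.

\begin{proposition}
\label{prop:count}
There are constants $C_1,C_2>0$, depending only on $c$, such that for
all functions $f_2,f_3,g$ with values in $[0,1]$ and all large $X$,
\begin{align}
\Gamma_\delta(\varpi,\varpi,f_3,g)&\ge
C_1\frac{X^{2-c}}{\log^2X}\,\|f_3\|\,\|g\|+O(X^{3-c-\eta}Y),
\label{eq:lower}\\
\Gamma_\delta(\varpi,f_2,f_3,g)&\le
C_2\frac{X^{1-c}}{\log X}\,\|f_2\|\,\|f_3\|\,\|g\|+O(X^{3-c-\eta}Y).
\label{eq:upper}
\end{align}
\end{proposition}

\begin{proof}
For~\eqref{eq:upper}, replace $\varpi$ by its majorant $\rho$ and
apply~\eqref{eq:transfer}. In $\Gamma_W$, once the other variables are
fixed, $n_1$ lies in an interval of length $O(X^{24/25})$. The bound
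now follows from~\eqref{eq:sieve}.

For~\eqref{eq:lower}, the symmetry between $n_1$ and $n_2$ gives
$$
\Gamma_h(\varpi,\varpi,f_3,g)-\Gamma_h(\chi,\chi,f_3,g)
=\Gamma_h(\rho,\varpi-\chi,f_3,g).
$$
As $\Gamma_\delta(\chi,\chi,f_3,g)\ge0$, we deduce
from~\eqref{eq:transfer} that
\begin{multline}
\label{eq:squares}
\Gamma_\delta(\varpi,\varpi,f_3,g)\\
\ge\Gamma_W(\varpi,\varpi,f_3,g)-\Gamma_W(\chi,\chi,f_3,g)
+O(X^{3-c-\eta}Y).
\end{multline}

Let $\psi$ be the density of $x_1^c+x_2^c$ for $(x_1,x_2)$ uniformly
distributed on $[1,2]^2$. It is continuous, and it is positive on
$(2,2^{c+1})$. Fix $n_3$ and $m$, and put $y=(N_1-n_3^c-m^c)/X^c$. Then
$2^c-o(1)\le y\le2^{c+1}-1$, so $\psi(y)\gg1$.

Divide $(X,2X]^2$ into squares of side $\asymp X^{19/20}$. On each
square the function $w((x_1^c+x_2^c-yX^c)/W)$ varies by
$O(X^{-1/100})$. The squares that meet its support have total area
$O(WX^{2-c})$. Lemma~\ref{lem:rough} therefore gives, for $f=\varpi$
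or $\chi$ and uniformly in $n_3$ and $m$,
$$
\frac1W\sum_{n_1,n_2\sim X}f(n_1)f(n_2)\,
w\Bigl(\frac{n_1^c+n_2^c-yX^c}W\Bigr)
=\bigl(d_f^2\,\psi(y)+o(1)\bigr)\frac{X^{2-c}}{\log^2X}.
$$
Since $d_\varpi^2-d_\chi^2>0$, inserting this in~\eqref{eq:squares}
proves~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take $N_1=N$ and $f_3=g=\varpi$ in~\eqref{eq:lower}. The right side is
$\gg X^{3-c}Y/\log^4X$. Hence there are primes with
$$
|p_1^c+p_2^c+p_3^c+p_4^c-N|<X^{-\eps}<N^{-\eps/2},
$$
and it remains only to rename $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Fix $\tau\in(0,\tfrac14)$ with $8C_2\tau<C_1$, and take
$N_1=N+1-\tau$. Let $f_3=g$ be the indicator function of the primes
with $\{p^c\}<\tau$, and let $f_2$ be that of the primes with
$\{p^c\}>1-4\tau$. The sequence $(p^c)$ is uniformly distributed
modulo one (see Leitmann~\cite{Leit}), so
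$$
\|f_2\|=(4\tau+o(1))\frac X{\log X},\qquad
\|f_3\|\,\|g\|\gg\frac{XY}{\log^2X}.
$$
Subtracting~\eqref{eq:upper} from~\eqref{eq:lower}, we find that
$\Gamma_\delta(\varpi,\varpi-f_2,f_3,g)>0$ for large $N$. Since
$\delta<\tau$, there are primes such that
$$
N+1-2\tau<p_1^c+p_2^c+p_3^c+p_4^c<N+1,
$$
with $\{p_2^c\}\le1-4\tau$ and $\{p_3^c\},\{p_4^c\}<\tau$. The four
fractional parts add up to less than $2-2\tau$. The integer
$\fl{p_1^c}+\cdots+\fl{p_4^c}$ therefore lies strictly between $N-1$
and $N+1$, and so it equals $N$.
\end{proof}

\section{Sums of two powers of primes}
\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
If $c\ge2$, there are only $O(x/\log^2x)$ pairs of primes with
$\fl{p_1^c}+\fl{p_2^c}\le x$, so the density is zero.

Now let $1<c<2$, and define $\rho$ with $\kappa=(2-c)/6$. For $h>0$ put
\begin{align*}
\Gamma_h^*&=\frac1h\sum_{n,p_2,p_3,p_4\sim X}\rho(n)\,
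w\Bigl(\frac{n^c+p_2^c-p_3^c-p_4^c}h\Bigr)\\
&=X^{4-c}\int_\R F_\rho F_\varpi\overline{F_\varpi}^{\,2}\,
\widehat w(htX^{-c})\,dt.
\end{align*}
H\"older's inequality, Proposition~\ref{prop:large}$\,(a)$
and~\eqref{eq:four} give
$\int_\fm|F_\rho||F_\varpi|^3\,dt\ll X^{-\eta}$. By
Lemma~\ref{lem:compare}, and then~\eqref{eq:sieve} applied to the sum
over $n$, we obtain
$$
\Gamma_4^*=\Gamma_W^*+O(X^{4-c-\eta})\ll\frac{X^{4-c}}{\log^4X}.
$$

Let $r(k)$ be the number of pairs $p_1,p_2\sim X$ with
$\fl{p_1^c}+\fl{p_2^c}=k$. Any two pairs counted by the same $r(k)$
satisfy $|p_1^c+p_2^c-p_3^c-p_4^c|<2$. As $\varpi\le\rho$ on $(X,2X]$,
it follows that $\sum_kr(k)^2\ll\Gamma_4^*$. On the other hand,
$\sum_kr(k)\gg X^2/\log^2X$. By Cauchy's inequality, $r(k)>0$ for
$\gg X^c$ integers $k$, all of which are at most $2(2X)^c$. This holds
for every large $X$, and the theorem follows.
\end{proof}

\end{document}
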